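\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
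\newcommand{\cU}{\mathcal U}
\newcommand{\sK}{\mathsf K}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A shape theorem for non-monotone population models\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic shape theorem on $\Z^d$, for every $d\ge1$, for a class of
finite-range probabilistic cellular automata that need not be monotone or have a dual
process. Besides irreducibility and linear growth, we only require that the local rule
satisfies a triangle inequality for symmetric differences. This gives a comparison
principle that holds up to a constant factor. A multi-scale argument shows that such a
weak comparison already forces the slowest and the fastest initial conditions to spread
at the same speed. As an application, the branching annihilating random walk with mean
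offspring number $\mu\in(1,3.1]$ and large range has a deterministic convex limit shape in
every dimension.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

This paper gives a method for proving shape theorems for non-monotone particle systems
in arbitrary dimension. It replaces stochastic ordering by a triangle inequality for
hitting probabilities, and this inequality can be checked directly on the local rule.
Our main example is the branching annihilating random walk (BARW) of Birkner, Callegaro,
Černý, Gantert and Oswald~\cite{BCCGO}.

Since the work of Richardson~\cite{Ric}, shape theorems have mostly been derived from
subadditivity~\cite{Kin,Ham74}. For models that can die out, the standard example is the
contact process~\cite{DG,BG,GM}. Deshayes and Siest~\cite{DS} give a general version for
additive systems. These proofs restart the process from a single particle and use
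attractiveness to conclude that the discarded particles could only have helped.

With local competition that conclusion is false, and much less is known. Kesten and
Sidoravicius~\cite{KS} proved a shape theorem for an infection model in which plain
subadditivity is unavailable. For a branching random walk with weak non-local competition,
Maillard and Penington~\cite{MP} confined the population between two nearby convex sets.
The work closest to ours is by Birkner, Callegaro and Černý~\cite{BCC}. They prove the
existence of a speed for a large class of non-monotone models on $\Z$, including the BARW
with $\mu\in(1,e^2)$ and large range. Their proof makes two copies of the process agree
near their right-most particles, which has no counterpart when the front is a curve or a
surface. They leave dimensions $d\ge2$ as an open problem \cite[Section~8.2]{BCC}. See
\cite{DS} for other non-attractive models with the same difficulty.

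We solve this problem for all rules satisfying the three assumptions below. They hold for
the BARW in every dimension when $\mu\in(1,3.1]$ and the range is large
(Theorem~\ref{thm:barw}). This includes values $\mu>e$, for which even the deterministic
density map is decreasing at its non-zero fixed point. They also hold for all small
perturbations of this rule, and for some rules whose density map is chaotic. Unlike
\cite{BCC}, we never need two copies to agree in the bulk. We do not reach the interval
$3.1<\mu<e^2$, and Section~\ref{sec:outlook} explains why.

\medskip

We now describe the setting. Let $|\cdot|$ be the supremum norm on $\R^d$, let
$B_r(x)=\{y\in\Z^d:|y-x|\le r\}$, and write $B_r=B_r(0)$. A configuration is a subset of
$\Z^d$, the set of occupied sites. Fix a range $R\in\N$ and a \emph{rule} $\varphi$, that
is, a function from the subsets of $B_R$ to $[0,1]$. With i.i.d.\ uniform random variables
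$U(x,n)$ on $(0,1]$, the process is defined by
\begin{equation}\label{eq:dyn}
 \eta_{n+1}=\big\{x\in\Z^d: U(x,n+1)\le\varphi\big((\eta_n-x)\cap B_R\big)\big\}.
\end{equation}
We write $\P_A$ for its law when $\eta_0=A$, and $(\cF_n)$ for the filtration of the noise.
The process \emph{survives} if $\eta_n\ne\emptyset$ for all $n$.

The first assumption says that there are no spontaneous births and that all other local
transitions are possible.

\begin{assumption}\label{ass:irr}
We have $\varphi(\emptyset)=0$, and there is $\varepsilon_1>0$ such that
$\varepsilon_1\le\varphi(A)\le1-\varepsilon_1$ for all non-empty $A\subset B_R$.
\end{assumption}

In particular $\eta_{n+1}\subset\eta_n+B_R$. The second assumption expresses at least linear
growth. If a particle is present at a late time, then large holes in a cone above it are
unlikely.

\begin{assumption}\label{ass:growth}
The process started from $\{0\}$ survives with positive probability. There are
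$a\in(0,1]$ and $c_2,C_2\in(0,\infty)$ such that
\begin{equation}\label{eq:growth}
 \P_A\big(x\in\eta_s,\ \eta_{s+t}\cap B_r(y)=\emptyset\big)\le C_2e^{-c_2r}
\end{equation}
for all $A\subset\Z^d$, $r\ge1$, integers $s\ge r$ and $t\ge0$, and $x,y\in\Z^d$ with
$|y-x|\le at$.
\end{assumption}

Estimates of this kind come from a comparison with oriented percolation.
Proposition~\ref{prop:growth} gives a simple sufficient condition. The last assumption
takes the place of the coupling hypotheses of \cite{BCC}. Here $\sd$ denotes symmetric
difference.

\begin{assumption}\label{ass:tri}
For all $A,B\subset B_R$,
\begin{equation}\label{eq:tri}
 \varphi(A\sd B)\le\varphi(A)+\varphi(B)
 \qquad\text{and}\qquad
 \varphi(A)+\varphi(B)+\varphi(A\sd B)\le2 .
\end{equation}
\end{assumption}

\begin{remark}\label{rem:canc}
The second inequality is automatic if $\varphi\le2/3$. Both inequalities hold for
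cancellative rules \cite{Gri,BDD}, that is, when $\varphi(A)$ is the probability that
$|A\cap S|$ is odd for some random set $S$. Assumption~\ref{ass:tri} is much weaker than
this. For instance, it holds for \emph{every} rule with $\varphi(\emptyset)=0$ and all other
values in $[1/3,2/3]$. It provides neither a linear graphical representation nor a dual.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:shape}
Under Assumptions~\ref{ass:irr}--\ref{ass:tri} there are a compact convex set
$\cK\subset\R^d$, with $0$ in its interior, and $c<\infty$ with the following property. For
every finite non-empty $A$ and every $\varepsilon\in(0,1)$, $\P_A$-almost surely on the event
of survival, for all large $n$,
\begin{enumerate}
 \item $\eta_n\subset(1+\varepsilon)n\cK$,
 \item $\eta_n\cap B_{c\log n}(y)\ne\emptyset$ for every $y\in(1-\varepsilon)n\cK\cap\Z^d$.
\end{enumerate}
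\end{theorem}

The proof rests on the next comparison principle. For $D\subset\Z^d$ put
\[
 h^D_n(A)=\P_A(\eta_n\cap D\ne\emptyset).
\]

\begin{theorem}\label{thm:comp}
Under Assumptions~\ref{ass:irr} and~\ref{ass:tri} there is $C_1<\infty$ such that, for all
$n\ge0$ and $A,B,D\subset\Z^d$,
\begin{enumerate}
 \item $h^D_n(A\sd B)\le h_n^D(A)+h_n^D(B)$,
 \item $h_n^D(A)\le C_1h_{n+1}^D(B)$ if $A$ is finite and $A\subset B+B_R$.
\end{enumerate}
\end{theorem}

In an attractive system, $A\subset B$ implies $h^D_n(A)\le h^D_n(B)$. Part (b) retains only a
constant fraction of this, so it cannot be used at each of many restarts. We use it in a
different way. Passage times from the \emph{slowest} viable initial condition are nearly
subadditive whether or not the system is monotone, and they define $\cK$. Suppose that some
initial condition crosses a distance of order $N$ distinctly faster, with probability
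bounded away from zero. We deduce from (b) that every viable initial condition does so with
probability at least $c/\log N$. This lowers the slowest expected time per unit distance by
$c/\log N$. Along the scales $N=k!$ these gains have an infinite sum, which is impossible.
Hence fast crossings are unlikely at some scale, and (a) turns this into an exponential
bound at all larger scales.

\paragraph{Organisation of the paper.}
Section~\ref{sec:viable} introduces viable configurations and shows that they spread.
Section~\ref{sec:slow} studies the slowest passage times and constructs $\cK$. Neither
section uses Assumption~\ref{ass:tri}. Theorems~\ref{thm:comp} and~\ref{thm:shape} are proved
in Sections~\ref{sec:comp} and~\ref{sec:shape}. Section~\ref{sec:barw} verifies the
assumptions for the BARW, and Section~\ref{sec:outlook} discusses further examples and open
questions.

\paragraph{Additional notation.}
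Integer parts of vectors are taken coordinatewise. The constants $c,C$ may change from line
to line. They may depend on the model and on fixed parameters, but not on the scales $M,N$ or
on a viable initial condition. With the same uniformity, $N^{-\infty}$ stands for a quantity
that is $O(N^{-p})$ for every $p$.

\section{Spreading of viable configurations}
\label{sec:viable}

We need a class of configurations from which local extinction is very unlikely and which the
process enters soon after it reaches a region. It plays the role of the configurations with
many well-started blocks in \cite{BCC}.

\begin{definition}
For an integer $N\ge2$ let $\rho_N=\ceil{\sqrt N}$. The set of configurations that are
\emph{$N$-viable at} $z\in\Z^d$ is
\[
 \cV_N(z)=\big\{A\subset\Z^d:\ \P_A\big(\eta_{\rho_N}\cap B_{\rho_N}(z)=\emptyset\big)\le N^{-3}\big\}.
\]
We put $\sigma_N(z)=\inf\{n\ge0:\eta_n\in\cV_N(z)\}$, which is a stopping time.
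\end{definition}

\begin{lemma}\label{lem:viable}
For all $A$, $x,y\in\Z^d$, $r\ge0$, and integers $s\ge\rho_N$ and $t\ge(r+|y-x|)/a$,
\[
 \P_A\big(\eta_s\cap B_r(x)\ne\emptyset,\ \eta_{s+t}\notin\cV_N(y)\big)
 \le(2r+1)^dN^3C_2e^{-c_2\rho_N}.
\]
\end{lemma}

\begin{proof}
On this event, $\eta_{s+t+\rho_N}$ misses $B_{\rho_N}(y)$ with conditional probability larger
than $N^{-3}$, given $\cF_{s+t}$. So the left-hand side is at most
\[
 N^3\sum_{x'\in B_r(x)}\P_A\big(x'\in\eta_s,\ \eta_{s+t+\rho_N}\cap B_{\rho_N}(y)=\emptyset\big),
\]
and \eqref{eq:growth} applies to each term.
\end{proof}

From now on $L=\ceil{3/a}$.

\begin{lemma}\label{lem:basic}
The following hold for all large $N$.
\begin{enumerate}
 \item If $A\in\cV_N(0)$ and $x\in\Z^d$, then $\P_A\big(\sigma_N(x)>L(N+|x|)\big)\le2N^{-3}$.
 \item For every fixed finite $A$ there are times $m_N\in[\rho_N,C\sqrt N]$ such that
 \[
  \P_A\big(\eta_{\rho_N}\ne\emptyset,\ \eta_{m_N}\notin\cV_N(0)\big)=N^{-\infty}.
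 \]
 \item $\cV_N(0)$ contains a subset of $B_{C\sqrt N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the definition of $\cV_N(0)$ and then Lemma~\ref{lem:viable} with $s=r=\rho_N$ and
$t=\ceil{(\rho_N+|x|)/a}$. Note that $s+t\le L(N+|x|)$. For (b), let $A\subset B_{r_0}$ and use
Lemma~\ref{lem:viable} with $s=\rho_N$, $r=r_0+R\rho_N$ and $t=\ceil{r/a}$. Finally, (c) follows
from (b) with $A=\{0\}$, since the survival probability is positive and
$\eta_{m_N}\subset B_{Rm_N}$.
\end{proof}

Starting from a viable configuration, every site in a linearly growing ball is occupied with
probability bounded from below.

\begin{lemma}\label{lem:cover}
There are $\kappa>0$ and $C_3<\infty$ such that $\P_A(y\in\eta_m)\ge\kappa$ for all large $N$,
all $A\in\cV_N(0)$, all $y\in\Z^d$ and all $m\ge|y|/a+C_3\sqrt N$.
\end{lemma}

\begin{proof}
Let $r_j=2^jr_0$, where $r_0\in\N$ is so large that
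$\sum_{j\ge1}(2r_j+1)^dC_2e^{-c_2r_{j-1}}\le1/4$. Let $J$ be the least index with
$r_J\ge\rho_N$, so that $r_J<2\rho_N$ for large $N$. Define
\[
 s_0=m-r_0,\qquad s_j=s_{j-1}-\ceil{r_j/a},\qquad
 E_j=\{\eta_{s_j}\cap B_{r_j}(y)\ne\emptyset\}.
\]
Since $m-s_J\le C\sqrt N$, we can choose $C_3$ so that $s_J\ge2\rho_N+(\rho_N+|y|)/a$.
Viability and \eqref{eq:growth} with $s=r=\rho_N$ then give
$\P_A(E_J^c)\le N^{-3}+N^{-\infty}$. Again by \eqref{eq:growth},
\[
 \P_A(E_j\setminus E_{j-1})\le(2r_j+1)^dC_2e^{-c_2r_{j-1}},\qquad 1\le j\le J.
\]
Hence $\P_A(E_0)\ge1/2$ for large $N$. On $E_0$, Assumption~\ref{ass:irr} lets us move a
particle to $y$ in $r_0$ steps with probability at least $\varepsilon_1^{r_0}$. So
$\kappa=\varepsilon_1^{r_0}/2$ will do.
\end{proof}

\section{The slowest passage times}
\label{sec:slow}

For $x\in\Z^d$ and $u\in\R^d$ define
\[
 \hat\sigma_N(x)=\sigma_N(x)\wedge L(N+|x|),\qquad
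 t_N(x)=\sup_{A\in\cV_N(0)}\E_A[\hat\sigma_N(x)],\qquad
 f_N(u)=\frac{t_N(\floor{Nu})}{N}.
\]
Because of the supremum, passages can be concatenated without any monotonicity. We show that
$f_N$ converges. We then show that the slowest initial conditions rarely travel much faster
than the limit predicts.

\subsection{Concatenating passages}

\begin{lemma}\label{lem:concat}
Fix $b\ge1$. There is $C<\infty$ such that the following holds for all large $M$. Let
$M\le N\le M^3$, $1\le K\le N$, $x_1,\dots,x_K\in B_{bM}$, $y\in\Z^d$ and $A\in\cV_N(0)$. Put
\[
 \Delta=C\big(\sqrt N+|y-x_1-\dots-x_K|\big).
\]
Then there is a random variable $Y\ge0$ with $\E_A[Y]=\sum_{i=1}^Kt_M(x_i)$ such that
\begin{align}
 \P_A\big(|Y-\E_A[Y]|>\lambda\big)&\le2\exp\big(-\lambda^2/(CKM^2)\big),\qquad\lambda>0,
 \label{eq:azuma}\\
 \P_A\big(\sigma_N(y)>Y+\Delta\big)&\le CKM^{-3}.\label{eq:dom}
\end{align}
\end{lemma}

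\begin{proof}
Let $z_0=0$ and $z_i=x_1+\dots+x_i$. Set $S_0=\rho_N+\ceil{\rho_N/a}$ and
\[
 S_i=\inf\{n\ge S_{i-1}:\eta_n\in\cV_M(z_i)\}\wedge\big(S_{i-1}+L(M+|x_i|)\big).
\]
Let $G_i$ be the event that $\eta_{S_j}\in\cV_M(z_j)$ for all $0\le j\le i$. Viability of $A$
and Lemma~\ref{lem:viable} at scale $M$, with $s=r=\rho_N$, give $\P_A(G_0^c)\le2M^{-3}$. The
strong Markov property and Lemma~\ref{lem:basic}(a) give
$\P_A(G_{i-1}\setminus G_i)\le2M^{-3}$.

The variables $X_i=(S_i-S_{i-1})\ind_{G_{i-1}}$ take values in $[0,L(1+b)M]$. By the strong
Markov property and translation invariance, $\E_A[X_i\mid\cF_{S_{i-1}}]\le t_M(x_i)$. Therefore
\[
 Y=\sum_{i=1}^K\Big(X_i-\E_A[X_i\mid\cF_{S_{i-1}}]+t_M(x_i)\Big)\ge\sum_{i=1}^KX_i\ge0 .
\]
This variable has the stated mean, and \eqref{eq:azuma} is the Azuma--Hoeffding inequality.
On $G_K$ we have $S_K\le S_0+Y$.

It remains to return from scale $M$ to scale $N$. On $G_K$, the configuration at time
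$s=S_K+\rho_M$ meets $B_{\rho_M}(z_K)$, except with probability $M^{-3}$. This time lies in
$[\rho_N,CN^2]$. Apply Lemma~\ref{lem:viable} at scale $N$ with $r=\rho_M$ and
$t=\ceil{(\rho_M+|y-z_K|)/a}$, and take a union bound over the possible values of $s$. It shows
that $\eta_{s+t}\in\cV_N(y)$ outside a further event of probability $N^{-\infty}$. Since
$S_0+\rho_M+t\le\Delta$ for a suitable $C$, this proves \eqref{eq:dom}.
\end{proof}

Taking expectations of $\hat\sigma_N(y)$ and then the supremum over $A$, we get
\begin{equation}\label{eq:subadd}
 t_N(y)\le\sum_{i=1}^Kt_M(x_i)+\Delta+C(N+|y|)KM^{-3}.
\end{equation}

\begin{proposition}\label{prop:norm}
The limit $g(u)=\lim_{N\to\infty}f_N(u)$ exists for all $u\in\R^d$. The function $g$ is
subadditive and positively homogeneous, and $|u|/R\le g(u)\le L|u|$.
\end{proposition}

\begin{proof}
Let $M^{3/2}\le N\le M^3$, and use \eqref{eq:subadd} with $K=\floor{N/M}$, $x_i=\floor{Mu}$ and
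$y=\floor{Nu}$. Since $|y-Kx_1|\le M|u|+K+1$, we obtain
\[
 f_N(u)\le f_M(u)+C\big(N^{-1/2}+M/N+1/M+NM^{-4}\big)\le f_M(u)+CM^{-1/2}.
\]
Now let $M_j=M^{2^j}$. Every $N\ge M^{3/2}$ lies in one of the intervals $[M_j^{3/2},M_j^3]$.
Iterating the last display along $M_0,\dots,M_j,N$ gives $f_N(u)\le f_M(u)+CM^{-1/2}$ for all
$N\ge M^{3/2}$. Thus $\limsup f_N(u)\le\liminf f_N(u)$. The limit exists and is at most
$L(1+|u|)$.

Next let $\lambda,\lambda'>0$ and $N=M^2$. Use \eqref{eq:subadd} with $\floor{\lambda M}$ steps
equal to $\floor{Mu}$, with $\floor{\lambda'M}$ steps equal to $\floor{Mu'}$, and with
$y=\floor{N(\lambda u+\lambda'u')}$. Then $\Delta=O(M)$, and letting $M\to\infty$ yields
\[
 g(\lambda u+\lambda'u')\le\lambda g(u)+\lambda'g(u').
\]
Clearly $g(0)=0$. Subadditivity and homogeneity follow, and homogeneity improves the upper
bound to $L|u|$.

For the lower bound, start from the set in Lemma~\ref{lem:basic}(c). Every configuration in
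$\cV_N(x)$ meets $B_{(R+1)\rho_N}(x)$. Hence $\hat\sigma_N(x)\ge(|x|-C\sqrt N)/R$ for this
initial condition.
\end{proof}

We define
\[
 \cK=\{u\in\R^d:g(u)\le1\}.
\]
This set is compact and convex, and it contains a neighbourhood of the origin.

\subsection{Fast passages are rare}

\begin{proposition}\label{prop:rare}
Let $\delta>0$ and $g(u)\ge1+\delta$. Then the numbers
\[
 \pi_N(u)=\inf_{A\in\cV_N(0)}\P_A\big(\sigma_N(\floor{Nu})\le(1+\delta/2)N\big)
\]
satisfy $\sum_k\pi_{k!}(u)<\infty$.
\end{proposition}

\begin{proof}
Let $k$ be large, $N=k!$, $M=(k-1)!$ and $A\in\cV_N(0)$. Apply Lemma~\ref{lem:concat} with
$K=k$, $x_i=\floor{Mu}$ and $y=\floor{Nu}$. Then $\Delta\le C\sqrt N$, and
$\E_A[Y]=Nf_M(u)\ge(1+7\delta/8)N$ by Proposition~\ref{prop:norm}. By \eqref{eq:azuma} and
\eqref{eq:dom}, the event
\[
 H=\{Y<(1+3\delta/4)N\}\cup\{\sigma_N(y)>Y+\Delta\}
\]
has probability at most $2e^{-ck}+CkM^{-3}$. We claim that
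\[
 \hat\sigma_N(y)\le Y+\Delta-\frac{\delta N}4\,\ind_{\{\sigma_N(y)\le(1+\delta/2)N\}}+CN\ind_H .
\]
On $H$ this holds because $\hat\sigma_N(y)\le CN$ and $Y\ge0$. On $H^c$ we have
$\sigma_N(y)\le Y+\Delta$, and $\sigma_N(y)\le(1+\delta/2)N$ implies
$\sigma_N(y)\le Y-\delta N/4$. This proves the claim.

Take expectations and the supremum over $A$, and divide by $N$. This gives
\[
 f_{k!}(u)\le f_{(k-1)!}(u)-\frac\delta4\,\pi_{k!}(u)+C\big(N^{-1/2}+e^{-ck}+kM^{-3}\big).
\]
The last term is summable in $k$, and $f_{k!}(u)\ge0$. Summing over $k$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:comp}}
\label{sec:comp}

The set $D$ is fixed in this section, and we write $h_n$ for $h_n^D$.

\subsection{Coupling three copies}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(a)]
We construct copies $\eta^1,\eta^2,\eta^3$ of the process, started from $A$, $B$ and $A\sd B$,
such that
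\begin{equation}\label{eq:parity}
 \eta^3_n=\eta^1_n\sd\eta^2_n\qquad\text{for all }n\ge0 .
\end{equation}
Suppose that \eqref{eq:parity} holds at time $n$. For a site $x$ let
$p_i=\varphi((\eta^i_n-x)\cap B_R)$. Each of the three sets $(\eta^i_n-x)\cap B_R$ is the
symmetric difference of the other two. By Assumption~\ref{ass:tri}, the four numbers
\[
 q_{12}=\frac{p_1+p_2-p_3}2,\quad q_{13}=\frac{p_1+p_3-p_2}2,\quad
 q_{23}=\frac{p_2+p_3-p_1}2,\quad q_0=1-\frac{p_1+p_2+p_3}2
\]
are therefore non-negative, and they add up to one. At time $n+1$, let $x$ be occupied in
exactly the copies $i$ and $j$ with probability $q_{ij}$, and in no copy with probability
$q_0$. Do this independently over all sites.

Then \eqref{eq:parity} holds at time $n+1$. Given the past of all three copies, copy $i$
occupies the sites independently with the probabilities $p_i$, so it has the correct law.
Finally, \eqref{eq:parity} implies $\eta^3_n\subset\eta_n^1\cup\eta_n^2$, and (a) follows.
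\end{proof}

In particular, for pairwise disjoint sets $A_1,\dots,A_k$,
\begin{equation}\label{eq:union}
 h_n(A_1\cup\dots\cup A_k)\le h_n(A_1)+\dots+h_n(A_k).
\end{equation}

\subsection{Hiding a configuration in the noise}

For part (b) we split $A$ at random into a bounded number of pieces. Each piece can be added
modulo two to $\eta_1$ without changing its law. Random partitions are a familiar device for
subadditive set functions, see Feige~\cite{Fei}.

\begin{proof}[Proof of Theorem~\ref{thm:comp}(b)]
Fix an integer $k\ge2$ with $1/(2k)\le\varepsilon_1$, and let $p_x=\varphi((B-x)\cap B_R)$. For
$x\in A$ the set $(B-x)\cap B_R$ is non-empty, so
\[
 q_x=\frac{p_x-1/(2k)}{1-1/k}\in[0,1].
\]
Give the points of $A$ independent uniform labels in $\{1,\dots,k\}$, and let $A_j$ be the set
of points with label $j$.

Fix $j$. Given the labels, form a random set $\xi$ by including sites independently, with
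probability $1/2$ for $x\in A_j$, with probability $q_x$ for $x\in A\setminus A_j$, and with
probability $p_x$ for $x\notin A$. After averaging over the labels, $\xi$ has the law of
$\eta_1$ under $\P_B$. The same is true of $\xi\sd A_j$, since flipping fair coins does not
change their law. As $A_j=\xi\sd(\xi\sd A_j)$, part (a) gives
\[
 \E[h_n(A_j)]\le\E[h_n(\xi)]+\E[h_n(\xi\sd A_j)]=2h_{n+1}(B).
\]
By \eqref{eq:union}, $h_n(A)\le\sum_j\E[h_n(A_j)]\le2k\,h_{n+1}(B)$.
\end{proof}

The population grown from a viable configuration has holes, so it does not cover a given
macroscopic set. Dealing with the holes costs a logarithm.

\begin{corollary}\label{cor:log}
Suppose that Assumptions~\ref{ass:irr}--\ref{ass:tri} hold, and fix $\varepsilon\in(0,1]$. Let
$N$ be large and $m=\ceil{2\varepsilon N/a}$. Then, for all $A\subset B_{\varepsilon N}$,
$B\in\cV_N(0)$, $D\subset\Z^d$ and $n\ge0$,
\[
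 h^D_n(A)\le C\log N\cdot h^D_{n+m+1}(B)+1/N .
\]
\end{corollary}

\begin{proof}
Let $\zeta_1,\dots,\zeta_J$ be independent samples of $\eta_m$ under $\P_B$. By
Lemma~\ref{lem:cover}, they fail to cover $A$ with probability at most $(2N+1)^d(1-\kappa)^J$.
This is at most $1/N$ for some $J\le C\log N$. Let
$A_j=(A\cap\zeta_j)\setminus\bigcup_{i<j}\zeta_i$. If the samples cover $A$, then
\eqref{eq:union} and Theorem~\ref{thm:comp}(b) give
\[
 h_n(A)\le\sum_{j=1}^Jh_n(A_j)\le C_1\sum_{j=1}^Jh_{n+1}(\zeta_j).
\]
Otherwise we use $h_n(A)\le1$. Now take expectations and note that
$\E[h_{n+1}(\zeta_j)]=h_{n+m+1}(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}
\label{sec:shape}

\subsection{The inner bound}

We first prove (b). Fix a finite set $A$ and $\varepsilon\in(0,1)$, and let $g(u)\le1-\varepsilon$.
We claim that almost surely on survival, for all large $N$,
\begin{equation}\label{eq:reach}
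 \eta_s\cap B_{\rho_N}(\floor{Nu})\ne\emptyset
 \qquad\text{for some }s\in[\rho_N,(1-\varepsilon/2)N].
\end{equation}
By Lemma~\ref{lem:basic}(b), on survival we have $\eta_{m_N}\in\cV_N(0)$, except with
probability $N^{-\infty}$. From time $m_N$ on, apply Lemma~\ref{lem:concat} with
$M=\ceil{N^{2/3}}$, $K=\floor{N/M}$, $x_i=\floor{Mu}$ and $y=\floor{Nu}$. Here $\Delta=o(N)$, and
the mean of $Y$ is at most $Nf_M(u)\le(1-7\varepsilon/8)N$ for large $N$. So the process enters
$\cV_N(y)$ within a further time $(1-3\varepsilon/4)N$, except with probability
$2e^{-cK}+CKM^{-3}=O(N^{-5/3})$. After $\rho_N$ more steps it meets $B_{\rho_N}(y)$, except with
probability $N^{-3}$. Since $m_N+\rho_N=o(N)$, the Borel--Cantelli lemma gives
\eqref{eq:reach}.

Next let $r=c\log N$ with $c=(2d+3)/c_2$. There are $O(N^{2d+1})$ triples $(s,x,y)$ with
$r\le s\le N$, $x\in A+B_{RN}$ and $|y-x|\le a(N-s)$. By \eqref{eq:growth} and the
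Borel--Cantelli lemma, almost surely for all large $N$ and all these triples,
\begin{equation}\label{eq:fill}
 x\in\eta_s\quad\Longrightarrow\quad\eta_N\cap B_r(y)\ne\emptyset .
\end{equation}
Apply \eqref{eq:reach} to all points $u$ of a finite $(a\varepsilon/4)$-net in
$(1-\varepsilon)\cK$. Then every $y\in(1-\varepsilon)N\cK\cap\Z^d$ is within distance
$a\varepsilon N/4+\rho_N+1\le a\varepsilon N/2$ of a site occupied at some time
$s\in[\rho_N,(1-\varepsilon/2)N]$. This distance is at most $a(N-s)$, so \eqref{eq:fill} proves
part (b).

\subsection{A finite-size estimate}

The next proposition passes from the slowest initial condition to all initial conditions.

\begin{proposition}\label{prop:finite}
Let $\delta\in(0,1)$ and $\varepsilon=a\delta/8$. Let $\cU$ be a finite set of vectors with
$g(u)\ge1+\delta$, and let $\beta>0$. Then there are arbitrarily large $N$ such that
\[
 \P_A\big(\eta_N\cap B_{\varepsilon N}(\floor{Nu})\ne\emptyset\big)\le\beta
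 \qquad\text{for all }A\subset B_{\varepsilon N}\text{ and }u\in\cU .
\]
\end{proposition}

\begin{proof}
Let $D=B_{\varepsilon N}(\floor{Nu})$, $m=\ceil{2\varepsilon N/a}$ and $B\in\cV_N(0)$. Apply
Lemma~\ref{lem:viable} with $s=N+m+1$, $r=\varepsilon N$ and $t=\ceil{\varepsilon N/a}$. For large
$N$ we have $s+t\le N+3\delta N/8+3\le(1+\delta/2)N$, and hence
\[
 h^D_{N+m+1}(B)\le\P_B\big(\sigma_N(\floor{Nu})\le(1+\delta/2)N\big)+N^{-\infty}.
\]
Insert this in Corollary~\ref{cor:log} and take the infimum over $B$. We find
\[
 \max_{A\subset B_{\varepsilon N}}h_N^D(A)\le C\log N\cdot\pi_N(u)+2/N .
\]
By Proposition~\ref{prop:rare}, $\sum_k\sum_{u\in\cU}\pi_{k!}(u)<\infty$. On the other hand,
\[
 \sum_{k\ge2}\frac1{\log k!}\ge\sum_{k\ge2}\frac1{k\log k}=\infty .
\]
Therefore $\liminf_{k\to\infty}\log(k!)\sum_{u\in\cU}\pi_{k!}(u)=0$, and the claim follows.
\end{proof}

\subsection{The outer bound}

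We now prove (a) by iterating the finite-size estimate, in the spirit of
Hammersley~\cite{Ham57}. Fix $\delta\in(0,1)$ and put
\[
 \varepsilon=a\delta/8,\qquad\Gamma=L(R+1),\qquad\Lambda=\big(6(R+1)/\varepsilon+1\big)^d .
\]
Choose $\beta\in(0,1)$ with $\Lambda\beta^{\delta/\Gamma}\le e^{-1}$. Let $\cU$ be a finite
$(\varepsilon/4)$-net in the compact set $\{u:|u|\le R+1,\ g(u)\ge1+\delta\}$. Fix
$N\ge6/\varepsilon$ as in Proposition~\ref{prop:finite}, and let
$\ell=\floor{\varepsilon N/2}\ge\varepsilon N/3$. Tile $\Z^d$ by the boxes
$Q_z=\ell z+\{0,\dots,\ell-1\}^d$, $z\in\Z^d$, and define
\[
 p_k(z)=\max_{A\subset Q_0}\P_A(\eta_{kN}\cap Q_z\ne\emptyset).
\]
By the Markov property, \eqref{eq:union} and $h^D_n(\emptyset)=0$, for $A\subset Q_0$,
\[
 \P_A(\eta_{(k+1)N}\cap Q_z\ne\emptyset)
 \le\sum_w\E_A\big[h_{kN}^{Q_z}(\eta_N\cap Q_w)\big]\le\sum_wp_1(w)\,p_k(z-w).
\]
Thus
\begin{equation}\label{eq:conv}
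 p_k(z)\le\sum_{z_1+\dots+z_k=z}p_1(z_1)\cdots p_1(z_k).
\end{equation}

If $p_1(w)>0$, then $|\ell w|\le(R+1)N$. There are at most $\Lambda$ such $w$, and they satisfy
$g(\ell w)\le\Gamma N$. Call such a $w$ \emph{fast} if $g(\ell w)\ge(1+\delta)N$. For fast $w$
there is $u\in\cU$ with $|\ell w-Nu|\le\varepsilon N/4$. Then
$Q_w\subset B_{\varepsilon N}(\floor{Nu})$, and so $p_1(w)\le\beta$.

Suppose that $g(\ell z)\ge(1+2\delta)kN$. Since $g$ is subadditive, every non-zero term in
\eqref{eq:conv} has at least $\delta k/\Gamma$ fast steps. Consequently,
\begin{equation}\label{eq:exp}
 \sum_{z:\,g(\ell z)\ge(1+2\delta)kN}p_k(z)\le\Lambda^k\beta^{\delta k/\Gamma}\le e^{-k}.
\end{equation}

Now let $n\ge\Gamma N/\delta$ and $k=\floor{n/N}$. If $\eta_n$ contains a site $x$ with
$g(x)>(1+3\delta)n$, then $\eta_{kN}$ meets a box $Q_z$ with $|x-\ell z|\le(R+1)N$. This box
satisfies $g(\ell z)\ge g(x)-\Gamma N\ge(1+2\delta)kN$. By \eqref{eq:exp},
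\[
 \P_{\{0\}}\big(\eta_n\not\subset(1+3\delta)n\cK\big)\le e^{-\floor{n/N}}.
\]
For a finite set $A$, \eqref{eq:union} and translation invariance then give
\[
 \P_A\big(\eta_n\not\subset(1+4\delta)n\cK\big)\le|A|\,e^{-\floor{n/N}}
\]
for all large $n$. As $\delta$ is arbitrary, the Borel--Cantelli lemma proves part (a).
\hfill$\square$

\section{Application to branching annihilating random walk}
\label{sec:barw}

In the BARW, each particle is replaced by a Poisson number of children with mean $\mu$. The
children jump independently to uniform sites within distance $R$, and a child survives only if
no other child lands on its site. Write $V=|B_R|$. By the thinning property of the Poisson law,
this is the process \eqref{eq:dyn} with
\begin{equation}\label{eq:barw}
 \varphi(A)=F\big(\mu|A|/V\big),\qquad F(w)=we^{-w};
\end{equation}
see \cite[Section~1]{BCCGO}. The associated density map $w\mapsto F(\mu w)$ has the fixed point
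$\mu^{-1}\log\mu$, where its slope is $1-\log\mu$.

\begin{theorem}\label{thm:barw}
For every $d\ge1$ and $\mu\in(1,3.1]$ there is $R_0$ such that, for all $R\ge R_0$, the BARW
satisfies Assumptions~\ref{ass:irr}--\ref{ass:tri}. In particular, it has a deterministic convex
limit shape in the sense of Theorem~\ref{thm:shape}. For each such $\mu$ and $R$, the same holds
for every rule with $\varphi(\emptyset)=0$ that is sufficiently close to \eqref{eq:barw}.
\end{theorem}

\begin{remark}
For $\mu>2$ and large $R$ the BARW is not cancellative. To see this, let $\xi$ be a uniformly
random subset of $B_R\setminus\{0\}$. For a cancellative rule as in Remark~\ref{rem:canc},
\[
 \E\big[\varphi(\xi\cup\{0\})-\varphi(\xi)\big]=\P(S=\{0\})\ge0 .
\]
For the rule \eqref{eq:barw}, $V$ times the left-hand side tends to $\mu F'(\mu/2)<0$ as
$R\to\infty$.
\end{remark}

Assumption~\ref{ass:irr} is clear. We check the other two in turn.

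\subsection{Assumption~\ref{ass:tri}: the triangle inequality}

Functions that map triangles to triangles are called metric-preserving, and it is well known
that they need not be monotone~\cite{Cor}. The function $F$ has this property for triangles that
are not too large.

\begin{lemma}\label{lem:F}
Let $w_1\ge0$ and $w_2,w_3>0$. Suppose that each of the three numbers is at most the sum of the
other two, and that $w_1+w_2+w_3\le6.2$. Then $F(w_1)<F(w_2)+F(w_3)$.
\end{lemma}

\begin{proof}
We may assume that $w_2\le w_3$. If $w_1\ge w_3$, then
\[
 F(w_1)\le(w_2+w_3)e^{-w_1}\le F(w_2)+F(w_3),
\]
and the two inequalities cannot both be equalities.

Suppose that $w_1<w_3$ and $w_2\le2$. Since $F'(w)>-e^{-2}$ for $w\ne2$,
\[
 F(w_1)-F(w_3)<e^{-2}(w_3-w_1)\le e^{-2}w_2\le F(w_2).
\]

Finally, suppose that $w_2>2$, and let $w=w_1\wedge1$. Then $F(w_1)\le F(w)$ and
$2<(w_2+w_3)/2\le3.1-w/2$. As $F$ is convex and decreasing on $[2,\infty)$,
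\[
 F(w_2)+F(w_3)\ge2F(3.1-w/2)=(6.2-w)\,e^{-3.1+w/2}.
\]
By concavity of the logarithm, $6.2-w\ge6.2\,e^{-0.176w}$ on $[0,1]$, because
$\log(6.2/5.2)<0.176$. It is therefore enough to show that $we^{-1.324w}<6.2\,e^{-3.1}$. The
left-hand side is at most $1/(1.324\,e)$, and $e^{2.1}<8.17<6.2\cdot1.324$.
\end{proof}

For non-empty $A,B\subset B_R$, the numbers $w_1=\mu|A\sd B|/V$, $w_2=\mu|A|/V$ and
$w_3=\mu|B|/V$ satisfy the three triangle inequalities. Their sum is
$2\mu|A\cup B|/V\le2\mu$. So for $\mu\le3.1$ and every $R$, the first inequality in
\eqref{eq:tri} holds strictly for such sets. It is trivial if $A$ or $B$ is empty. The second
inequality holds strictly because $F\le1/e$.

\subsection{Assumption~\ref{ass:growth}: linear growth}

\begin{proposition}\label{prop:growth}
For $d\ge1$, $\lambda>1$ and $\beta\in(0,1)$ there is $R_0$ with the following property. If
$R\ge R_0$, $\varphi(\emptyset)=0$ and
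\begin{equation}\label{eq:lower}
 \varphi(A)\ge\min\{\lambda|A|/V,\ \beta\}\qquad\text{for all }A\subset B_R,
\end{equation}
then Assumption~\ref{ass:growth} holds.
\end{proposition}

The proof combines a simplified form of the comparison density profiles of \cite{BCCGO} with a
restart argument, as in \cite{DG} and \cite[Lemma~3.1]{BCC}.

We use the following facts on oriented site percolation on $\Z\times\N_0$. Let $Z_0=\{0\}$, and
let $j\in Z_{m+1}$ if there is $j'\in Z_m$ such that $|j-j'|\le1$ and $(j',m)$ is open. Fix a
supercritical density $p<1$ of open sites. Then $Z$ survives with positive probability, and there
is $a_*\in(0,1]$ such that
\begin{align}
 \P(Z_m\ne\emptyset,\ Z\text{ dies out})&\le Ce^{-cm},\label{eq:op1}\\
 \P\big(Z\text{ survives},\ Z_m\cap[j-w,j+w]=\emptyset\big)&\le Ce^{-cw}
 \qquad\text{if }|j|\le a_*m.\label{eq:op2}
\end{align}
See \cite{Dur} and the summary in \cite[Lemma~2.1]{BCC}. The event in \eqref{eq:op2} is empty for
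$w\ge2m$. For $w<2m$, the bound follows by applying two estimates of that lemma to the interval
$[j-a_*w/2,j+a_*w/2]$. On survival, $Z_m$ agrees with the stationary process at a given site of
$[-2a_*m,2a_*m]$ except with probability $Ce^{-cm}$. The stationary process misses an interval
with probability exponentially small in its length.

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
\textbf{Step 1: profiles.}
Let $(\sK v)(x)=V^{-1}\sum_{y\in B_R(x)}v(y)$, and let $\delta_n=\sK\ind_{\eta_n}$ be the local
density. Consider the random walk with kernel $\sK$ after $T$ steps, divided by $R$. As
$R\to\infty$, it converges in law to a sum of $T$ independent uniform variables on $[-1,1]^d$.
For large $T$ this sum has density at least $cT^{-d/2}$ on $[-3,3]^d$. We can therefore fix
$T\ge3$ such that, for all large $R$,
\[
 \lambda^T\sK^T\ind_{B_R}\ge2\qquad\text{on }B_{2R}.
\]
Put $\alpha=\beta\lambda^{-T}$ and $\theta=\alpha/\sum_{j<T}\lambda^j$, and define
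\[
 v_0=\alpha\ind_{B_R},\qquad v_{k+1}=(\lambda\sK v_k-\theta)^+ .
\]
By induction, $v_k$ vanishes outside $B_{(k+1)R}$, and
\[
 \lambda^k\sK^kv_0-\theta\sum_{j<k}\lambda^j\le v_k\le\lambda^k\alpha .
\]
Hence $\lambda v_k\le\beta$ for $k<T$, and $v_T\ge\alpha$ on $B_{2R}$.

\smallskip
\textbf{Step 2: blocks.}
Call $(z,n)\in R\Z^d\times T\N_0$ \emph{started} if $\delta_n\ge\alpha$ on $B_R(z)$. Call it
\emph{good} if, for all $0\le k<T$ and $x\in B_{(T+1)R}(z)$,
\[
 V^{-1}\big|\{y\in B_R(x):U(y,n+k+1)\le\lambda v_k(y-z)\}\big|\ge\lambda(\sK v_k)(x-z)-\theta .
\]
If $(z,n)$ is started and good, then \eqref{eq:lower} and induction on $k$ give
$\delta_{n+k}\ge v_k(\cdot-z)$ for $k\le T$. Thus $(z',n+T)$ is started for all $z'\in R\Z^d$
with $|z'-z|\le R$.

By Hoeffding's inequality, a block fails to be good with probability at most
$T(2(T+1)R+1)^de^{-2\theta^2V}$, which tends to zero as $R\to\infty$. Goodness depends only on the
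noise in $B_{(T+2)R}(z)\times(n,n+T]$, so its range of dependence in block units does not depend
on $R$. By \cite{LSS}, for large $R$ the good blocks in each time layer contain an i.i.d.\ family
of \emph{open} blocks of density $p$. We realise this coupling separately in each layer $(n,n+T]$,
with independent auxiliary randomness that we add to $\cF_{n+T}$.

A started block can be created from a single particle. Let $n\in T\N_0$ and $x'\in\eta_n$, and let
$z$ be a point of $R\Z^d$ closest to $x'$. Say that \emph{seeding succeeds} if
$U\le\min\{\lambda/V,\beta\}$ throughout $B_{3R}(x')\times(n,n+T]$. This has a fixed positive
probability. It implies $\eta_{n+T}\supset B_{3R}(x')\supset B_{2R}(z)$, so $(z,n+T)$ is started.
In particular, the process survives with positive probability.

\smallskip
\textbf{Step 3: restarts.}
Let $a=\min\{1,a_*R/T\}$, and let $A,x,y,r,s,t$ be as in \eqref{eq:growth}. We may assume that $r$
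is large. Put $w=r/(4R)$, and let $z_y$ be a point of $R\Z^d$ closest to $y$. We make trials at
stopping times $n_0<n_1<\cdots$ in $T\N_0$, beginning with $n_0=T\ceil{(s-w)/T}$.

If $n_i>s$, or if $\eta_{n_i}$ misses $B_{R(s-n_i)}(x)$, we stop. Otherwise we choose, by a fixed
rule, a particle in this ball and a closest point $z_i\in R\Z^d$. We also choose an injective path
$\gamma:\Z\to R\Z^d$ with steps of norm $R$ such that
\[
 \gamma(0)=z_i,\qquad\gamma(j_y)=z_y,\qquad\text{where }j_y=|z_y-z_i|/R .
\]
A discretised straight line has these properties. If seeding from the chosen particle fails, we set
$n_{i+1}=n_i+T$. If it succeeds, we run the process $Z$ on the open blocks along $\gamma$, starting
at time $n_i+T$. We then let $n_{i+1}\le\infty$ be the time at which $Z$ dies out. By Step~2,
\begin{equation}\label{eq:started}
 j\in Z_m\quad\Longrightarrow\quad\big(\gamma(j),\,n_i+T+mT\big)\text{ is started}.
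\end{equation}

Given $\cF_{n_i}$, the duration $\tau=n_{i+1}-n_i$ of a trial has a fixed law with
$q=\P(\tau=\infty)>0$. By \eqref{eq:op1} there is $c>0$ with
$\E[e^{c\tau};\tau<\infty]\le1-q/2$. Consequently the expected number of trials is at most $2/q$,
and
\[
 \P_A(s<n_i<\infty\text{ for some }i)\le(2/q)\,e^{-c(s-n_0)}\le Ce^{-cw}.
\]
If $x\in\eta_s$, then $\eta_n$ meets $B_{R(s-n)}(x)$ for all $n\le s$. So on $\{x\in\eta_s\}$, except
with probability $Ce^{-cw}$, there is a trial with $n_i\le s$ in which $Z$ survives.

\smallskip
\textbf{Step 4: reaching the target.}
For a trial at time $n_i\le s$, let $m=\ceil{(s+t)/T}-n_i/T\ge t/T$. Since $s-n_i\le w$,
\[
 j_y\le at/R+w+2\le a_*m+w+2 .
\]
Let $j_0=\min\{j_y,\floor{a_*m}\}$, so that $|j_0-j_y|\le w+3$. Apply \eqref{eq:op2} conditionally on
$\cF_{n_i}$ and sum over the trials. Except with probability $Ce^{-cw}$, in the surviving trial $Z_m$
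contains some $j$ with $|j-j_0|\le w$. Then $|\gamma(j)-y|\le R(2w+4)$.

By \eqref{eq:started}, there is a particle within distance $R$ of $\gamma(j)$ at time $n_i+T+mT$.
This time lies in $[s+t,s+t+2T]$. Hence $\eta_{s+t}$ has a particle within distance $R(2w+5+2T)$ of
$y$. For large $r$ this distance is at most $r$, which proves \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barw}]
Fix $\lambda\in(1,\mu)$. For small $w>0$ we have $F(\mu w)>\lambda w$, and $F(\mu w)$ is positive on
$(0,1]$. So there is $\beta\in(0,1)$ with $F(\mu w)>\min\{\lambda w,\beta\}$ for all $w\in(0,1]$.
Proposition~\ref{prop:growth} gives Assumption~\ref{ass:growth} for large $R$, and
Lemma~\ref{lem:F} gives Assumption~\ref{ass:tri}. For fixed $R$ we have used finitely many
inequalities on the values of $\varphi$. Each of them is either strict or follows from
$\varphi(\emptyset)=0$. They therefore persist under small perturbations.
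\end{proof}

\section{Discussion and outlook}
\label{sec:outlook}

\subsection{Further examples}

Theorem~\ref{thm:shape} does not require the bulk of the population to settle at a stable density.

\begin{example}[Chaotic density maps]
Let $\lambda>1$ and $\beta\in(0,1/3]$. Consider any rule with $\varphi(\emptyset)=0$ and
\[
 \min\{\lambda|A|/V,\beta\}\le\varphi(A)\le2\beta,\qquad
 |\varphi(A)-\varphi(B)|\le\lambda|A\sd B|/V .
\]
It need not be a function of the density. Assumption~\ref{ass:irr} holds, and so does
Assumption~\ref{ass:growth} for large $R$, by Proposition~\ref{prop:growth}. For
Assumption~\ref{ass:tri}, note first that $\varphi\le2/3$. If $\lambda|B|/V\le\beta$, then
\[
 \varphi(A\sd B)\le\varphi(A)+\lambda|B|/V\le\varphi(A)+\varphi(B),
\]
and the same argument applies with $A$ and $B$ exchanged. In the remaining case,
$\varphi(A)+\varphi(B)\ge2\beta\ge\varphi(A\sd B)$.

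For a concrete instance, take $\lambda=2$ and $\varphi(A)=\psi(|A|/V)$, where $\psi$ interpolates
linearly between the points
\[
 (0,0),\quad(\beta/2,\beta),\quad(\beta,\beta),\quad(3\beta/2,2\beta),\quad(2\beta,\beta),\quad(1,\beta).
\]
On the invariant interval $[\beta,2\beta]$ this is the full tent map. The density map is thus
chaotic, and the population nevertheless has a deterministic limit shape in every dimension.
\end{example}

\subsection{Larger offspring numbers}

The bound $3.1$ is essentially the limit of our coupling. Since $F(0.76)>2F(2.74)$,
Assumption~\ref{ass:tri} fails for the BARW when $\mu\ge3.12$ and $R$ is large. For $d\ge2$ and these
values of $\mu$, the existence of a limit shape remains open. Sections~\ref{sec:viable} and
\ref{sec:slow}, Proposition~\ref{prop:growth} and the inner bound still apply for every $\mu>1$. They
give a candidate $\cK$, and only the outer bound is missing.

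The obstruction is a rare event over most of the remaining range. The proof of Lemma~\ref{lem:F} and
the inequality $2F(2.67)>1/e$ show that a violation of \eqref{eq:tri} needs a local density above
$2.67/\mu$. For $\mu<7.25$ this exceeds the largest occupation probability $1/e$, so after the first
step it occurs at a given site and time with probability at most $e^{-cV}$. Such events still have
positive space-time density, and we do not know how to absorb them.

\subsection{Rates of convergence and fluctuations}

The scale in Proposition~\ref{prop:finite} comes from the divergence of $\sum1/(k\log k)$, so our proof
gives no useful rate of convergence to $\cK$. It would be interesting to know whether the distance
between the front and the boundary of $n\cK$ is $O(n^{\chi})$ for some $\chi<1$. We also do not know
whether Assumptions~\ref{ass:irr} and~\ref{ass:growth} alone imply a shape theorem.

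\end{document}
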